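\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bw{{\bf f}}
\def\be{{\bf e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The mean scattered wave and the law of a random potential]{The mean scattered wave determines the law of a random potential in almost every background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane wave is scattered by the sum of a fixed background potential and a smooth random fluctuation, and the echo in one direction is averaged over the fluctuation. We prove that, for almost every background, this single function of time determines the whole probability law of the fluctuation. No correlations are measured and no Gaussian structure is assumed. The background may be arbitrarily weak and supported away from the fluctuation. When it covers the fluctuation, the mean echo up to time $T$ is equivalent to the moments at exactly those tuples of points that a wave can visit within that time. For generic backgrounds one derivative rougher than continuous, the results extend to H\"older continuous fluctuations. Examples show that neither the background nor the unbounded observation time can be dispensed with.
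\end{abstract}
\maketitle

\section{Introduction}

Imaging in a fluctuating medium usually relies on the lowest statistics of the measured waves, their mean and their two-point correlations \cite{GP,Ish}. The medium is described by a probability law, which involves moments of all orders. Caro, Helin, Kujanp\"a\"a and Lassas \cite{CHKL} proved that the law of a random potential can be recovered from scattering measurements. They obtain the $m$th moment from $m$-fold correlations of waves sent in all directions, so they need correlations of every order unless the potential is Gaussian. We show that, in almost every static environment, this infinite hierarchy can be replaced by the mean of one scalar signal.

Let $n\ge2$ and $B=B(0,R)\subset\R^n$. Fix a compact set $K\subset B$, a non-empty open set $U$ with $\overline U\subset B$, and two distinct directions $\theta,\theta'\in\mathbb S^{n-1}$. The backscattering choice $\theta'=-\theta$ is allowed. The wave solves
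\[
(\Box-V(x))u(x,t)=0,\qquad u(x,t)=\delta(t-x\cdot\theta)\quad\text{for }t\ll0,
\]
where $\Box=\partial_t^2-\Delta$ and the real potential has the form $V=q+Z$. The \emph{background} $q\in L^\infty(B)$, extended by zero, stays the same in all experiments. The \emph{fluctuation} $Z$ is a random field supported in $K$.

We call the distribution
\[
\alpha_V(s)=\alpha_V(s;\theta,\theta')=\int V(x)\,u(x,s+x\cdot\theta')\,dx,\qquad s\in\R,
\]
the \emph{echo}. It is the time domain version of the scattering amplitude. It is measured outside the potential: if $\varphi\in C_c^\infty(\R^n)$ equals $1$ near $\overline B$, then $\langle\alpha_V,\psi\rangle=-\langle u,[\Delta,\varphi]\psi(t-x\cdot\theta')\rangle$. Our data is the \emph{mean echo}
\[
s\mapsto\E\,\alpha_{q+Z}(s),
\]
where the expectation is taken over $Z$ only.

\subsection{The Results}

We use the following conditions on a random field $Z$:
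\begin{enumerate}
\item[(C1)] $Z$ is almost surely continuous and supported in $K$;
\item[(C2)] $\E e^{a\|Z\|_\infty}<\infty$ for some $a>0$;
\item[(C3)] $\E\|Z\|_{C^j}^p<\infty$ for all $j,p\in\mathbb N$.
\end{enumerate}
They hold, for instance, for every smooth Gaussian field supported in $K$. The moments of $Z$ are $M_Z^m(\bx)=\E\prod_{j=1}^mZ(x_j)$, where $\bx=(x_1,\dots,x_m)$.

We say that a property holds for \emph{almost every} $q$ if it holds outside a Borel set of $L^\infty(B)$ that has probability zero for every random background $q$ satisfying, for some $r\in\mathbb N$,
\begin{equation}\label{tv}
\sup_{E\text{ Borel}}\big|\P(q+f\in E)-\P(q\in E)\big|\to0\quad\text{as }\|f\|_{C^r}\to0,\ f\in C_c^\infty(U).
\end{equation}
The basic example is
\[
q=q_0+\epsilon\chi Y.
\]
Here $q_0\in L^\infty(B)$ and $\epsilon>0$ are arbitrary, $\chi\in C_c^\infty(B)$ equals $1$ on $U$, and $Y$ is a stationary Gaussian field with spectral density $(1+|\xi|^2)^{-r}$, $r>n/2$. The Cameron--Martin space of $Y$ is $H^r(\R^n)$, which gives \eqref{tv}; see \cite{Bog}. Thus it suffices to add to any background one frozen sample of an arbitrarily weak Gaussian field, of any prescribed finite smoothness.

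A wave that arrives from the direction $\theta$, visits $x_1,\dots,x_m$ in this order and leaves in the direction $\theta'$ is recorded at the time
\[
\ell(\bx)=\theta\cdot x_1+\sum_{j=1}^{m-1}|x_{j+1}-x_j|-\theta'\cdot x_m .
\]
Let $\tau(\bx)$ be the minimum of $\ell$ over all orderings of the points. The first theorem describes exactly what the mean echo contains.

\begin{theorem}\label{thm:mom}
Let $K\subset U$. For almost every $q$, all random fields $Z_1,Z_2$ satisfying \textup{(C1)--(C3)} and all $T\in(-\infty,\infty]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\E\alpha_{q+Z_1}=\E\alpha_{q+Z_2}$ on $(-\infty,T)$;
\item[(ii)] $\E\alpha_{q+Z_1}-\E\alpha_{q+Z_2}$ is smooth on $(-\infty,T)$;
\item[(iii)] $M^m_{Z_1}(\bx)=M^m_{Z_2}(\bx)$ for all $m\ge1$ and all $\bx$ with $\tau(\bx)<T$.
\end{enumerate}
\end{theorem}

The exceptional set of backgrounds does not depend on $Z_1$, $Z_2$ or $T$. Any $m$ points of $B$ lie on a path of length $O(m^{1-1/n})$ \cite{Few}, so an observation time of this order determines the whole $m$th moment.

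To recover the law, the background need not meet the fluctuation. We say that $U$ \emph{surrounds} $K$ if there is a non-empty open set of directions such that, for every line with one of these directions, its intersection with $K$ lies in a segment with endpoints in $U$. This holds if $K\subset U$, and also if $U$ is a thin shell around $K$. Our main result is the following.

\begin{theorem}\label{thm:law}
Let $U$ surround $K$. For almost every $q$, any two random fields $Z_1,Z_2$ that satisfy \textup{(C1)--(C3)} and have the same mean echo have the same law. It is enough that their mean echoes differ by a smooth function.
\end{theorem}

If all directions are used, the background need not be known. If two-point correlations are added, the competing potential needs no smoothness at all.

\begin{corollary}\label{cor}
Let $U$ surround $K$. For almost every $q$ the following holds. Let $V=q+Z$, where $Z$ satisfies \textup{(C1)--(C3)}, and let $V'$ be a random potential on $B$ with $\E e^{a\|V'\|_\infty}<\infty$ for some $a>0$. Suppose that $V$ and $V'$ have the same mean echoes for all pairs of directions. Then they have the same law if either
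\begin{enumerate}
\item[(a)] $V'=q'+Z'$ for some $q'\in L^\infty(B)$ and some $Z'$ satisfying \textup{(C1)--(C3)}, or
\item[(b)] they have the same correlations $\E[\alpha(s_1;\theta_1,\theta_1')\alpha(s_2;\theta_2,\theta_2')]$ for all times and directions.
\end{enumerate}
\end{corollary}

The smoothness of the fluctuation can be traded for roughness of the background. Consider the condition
\begin{enumerate}
\item[(C3$'$)] there is $\nu\in(0,1)$ such that $\E\|Z\|_{C^\nu}^p<\infty$ for all $p\in\mathbb N$.
\end{enumerate}
Let $\mathcal X$ be the closure of $C_c^\infty(U;\R^n)$ in the supremum norm. The echo for $q=\dv F$ with $F\in\mathcal X$ is defined by continuity from smooth $F$; see Section \ref{sec:prel}.

\begin{theorem}\label{thm:rough}
For all $F$ in a dense $G_\delta$ subset of $\mathcal X$, the conclusions of Theorems \ref{thm:mom} and \ref{thm:law} hold for $q=\dv F$, with \textup{(C3)} replaced by \textup{(C3$'$)}.
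\end{theorem}

For $n=2,3$ this covers all the fields whose laws are recovered in \cite{CHKL}, namely those with a fixed compact support and an exponential moment of the $H^2$ norm.

The last theorem shows that the result fails for $q=0$, and that the order of correlation and the observation time cannot both be bounded.

\begin{theorem}\label{thm:no}
Let $K$ contain a ball centred at the origin. In each of the following cases there are fields $Z_1,Z_2$ that satisfy \textup{(C1)--(C3)}, have different laws, and yield the same data for all directions:
\begin{enumerate}
\item[(a)] $q$ is a bounded radial function plus a smooth function supported in $K$, and the data are the mean echoes for all times;
\item[(b)] $q\in L^\infty(B)$, $T<\infty$ and $j\in\mathbb N$ are arbitrary, and the data are the correlations of orders at most $j$ of the echoes on $(-\infty,T)$.
\end{enumerate}
\end{theorem}

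We prove uniqueness only, not stability. We also leave open whether two-point correlations for all times determine the law when $q=0$.

The mechanism is the following. The background sends a small part of the wave through $K$ many times. At frequency $k$, a wave following a broken ray $\Gamma$ picks up, to leading order, the factor $\exp(\frac i{2k}\int_\Gamma Z)$, whose mean involves all moments of $Z$. The difficulty is that the echo adds up all broken rays, and cancellations must be excluded for all pairs of laws at once. We isolate one broken ray by taking finite differences in the background. A decoupling inequality then shows that a cancellation for a fixed pair of laws is exponentially unlikely. Finally, smooth fields have so few distinguishable laws at frequency $k$ that a union bound applies.

\subsection{Previous literature}

The closest work is \cite{CHKL}. We take from it the time domain model and the passage from line integrals to moments, and from moments to the law. Results based on a single realization \cite{LPS,CHL} recover the principal symbol of the covariance of a Gaussian potential.

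Deterministic uniqueness theorems, such as \cite{RS,Ste}, imply that the full \emph{law} of the data determines the law of the coefficient. This principle is formulated by C\^arstea \cite{Car}; see \cite{SL} for random obstacles. It says nothing about averaged data, for which the known results are weaker or negative. The mean Neumann-to-Dirichlet map detects certain random inclusions \cite{BHHM}. C\^arstea \cite{Car} shows that no finite number of moments of the elliptic Dirichlet-to-Neumann map determines even the mean potential. From the averaged interior Green operator he recovers the pointwise mean and variance, and the law in some finite-dimensional models. We know of no earlier result in which correlations of bounded order of scattered waves determine a general non-Gaussian law.

Physicists have used a complex environment to replace many sensors by few \cite{DF,Liu}, and multiple scattering as a source of nonlinear features of a potential \cite{Eli}. Our notion of almost every background is related to prevalence \cite{HSY}. Almost sure uniqueness from one random input, for finite-dimensional unknowns, is proved in \cite{ASS} by counting dimensions. We borrow the decoupling inequality \cite{CTV}, and the combination of small ball estimates with nets \cite{RV}, from random matrix theory.

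\section{Proofs of the Results}

\subsection{Preliminary Definitions}\label{sec:prel}

We describe the terms of the Born series by words. A \emph{letter} is a distribution $f=f_0+\dv F$, with $f_0\in L^\infty(B;\mathbb C)$ and $F\in\mathcal X$. Let $\|f\|_*$ be the infimum of $\|f_0\|_\infty+\|F\|_\infty$ over such representations. Each letter is declared either \emph{ordinary}, in which case it is bounded and its norm is $\|f\|_\infty$, or \emph{singular}, in which case its norm is $\|f\|_*$. Singular letters are needed only for Theorem \ref{thm:rough}.

For a word $\bw=(f_1,\dots,f_L)$ and $\operatorname{Im}\lambda>0$, put $R_\lambda=(-\Delta-\lambda^2)^{-1}$ and
\[
b_\lambda(\bw)=\int e^{-i\lambda\theta'\cdot x}f_LR_\lambda f_{L-1}\cdots R_\lambda\big(f_1e^{i\lambda\theta\cdot x}\big)\,dx .
\]
For bounded letters this is the transform $\int e^{i\lambda s}\beta(\bw)(s)\,ds$ of the distribution
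\[
\beta(\bw)(s)=\int\big[f_L\Box^{-1}f_{L-1}\cdots\Box^{-1}f_1\,\delta(t-x\cdot\theta)\big](x,s+x\cdot\theta')\,dx,
\]
where $\Box^{-1}$ is the retarded fundamental solution. The Born series reads $\alpha_V=\sum_{L\ge1}\beta(V,\dots,V)$. By finite speed of propagation,
\begin{equation}\label{speed}
\supp\beta(\bw)\subset\big\{s\ge\inf\{\ell(\bx):x_j\in\supp f_j\}\big\}.
\end{equation}
Deleting points from $\bx$ does not increase $\ell(\bx)$. Since $R_\lambda$ equals its transpose, we have reciprocity: $b_\lambda$ is unchanged if the word is reversed and $(\theta,\theta')$ is replaced by $(-\theta',-\theta)$.

Given $\psi\in C_c^\infty(\R)$, let $\hat\psi(z)=\int e^{-izs}\psi(s)\,ds$. For $\kappa\ge1$ and any $\gamma>0$ we have
\begin{equation}\label{contour}
\beta_\kappa(\bw):=\langle\beta(\bw),\psi e^{i\kappa s}\rangle=\frac1{2\pi}\int_{\operatorname{Im}\lambda=\gamma}b_\lambda(\bw)\,\hat\psi(\lambda-\kappa)\,d\lambda .
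\end{equation}
Put $|f|_\gamma=3\gamma^{-2}\|f\|_\infty$ for an ordinary letter and $|f|_\gamma=3\gamma^{-1}\|f\|_*$ for a singular one.

\begin{lemma}\label{lem:born}
If $\bw$ has at least $p\ge0$ ordinary letters and $\kappa,\gamma\ge1$, then
\[
|\beta_\kappa(\bw)|\le C_p\,\kappa^{1-p}e^{c_0\gamma}\prod_{j=1}^L|f_j|_\gamma .
\]
The constants $c_0$ and $C_p$ depend on $\psi$, but not on $L$, $\theta$ or $\theta'$, and $c_0$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\operatorname{Im}\lambda=\gamma$, and give $H^1$ the norm $(\|\nabla v\|_2^2+|\lambda|^2\|v\|_2^2)^{1/2}$ and $H^{-1}$ the dual norm. Of the two factors of $|\eta|^2-\lambda^2=(|\eta|-\lambda)(|\eta|+\lambda)$, one has modulus at least $(|\eta|^2+|\lambda|^2)^{1/2}$ and the other at least $\max(\gamma,|\eta|-|\lambda|)$. Hence $R_\lambda:H^{-1}\to H^1$ has norm at most $3|\lambda|/\gamma$.

Multiplication by $f$ maps $H^1$ to $H^{-1}$ with norm at most $\|f\|_\infty|\lambda|^{-2}$. Integration by parts also gives the bound $\|f\|_*|\lambda|^{-1}$. The two plane waves, cut off outside a neighbourhood of $\overline B$, have $H^1$ norm at most $C|\lambda|e^{(R+1)\gamma}$. As $|\lambda|\ge\gamma$, we obtain
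\[
|b_\lambda(\bw)|\le C\gamma^{p+1}|\lambda|^{1-p}e^{2(R+1)\gamma}\prod_j|f_j|_\gamma .
\]
Now insert into \eqref{contour} the bounds $|\lambda|^{1-p}\le\kappa^{1-p}(1+|\lambda-\kappa|)^{p+1}$ and $|\hat\psi(\lambda-\kappa)|\le C_pe^{C\gamma}(1+|\lambda-\kappa|)^{-p-3}$.
\end{proof}

Consider an alphabet consisting of an ordinary letter $Z$ and finitely many other letters, whose norms add up to at most $\Lambda\ge1$. For $\gamma=12\Lambda+4\|Z\|_\infty^{1/2}$, the numbers $|f|_\gamma$ add up to at most $1/2$. Fix $N\ge0$ distinct letters $d_1,\dots,d_N$ of the alphabet. Their positions in a word of length $L$ can be marked in at most $L^N$ ways. Therefore, summing over the words that contain every $d_j$ and have at least $p$ ordinary letters,
\begin{equation}\label{sum}
\sum_{\bw}|\beta_\kappa(\bw)|\le C_{p,N,\Lambda}\,\kappa^{1-p}\,w_0(Z)\prod_{j=1}^N\|d_j\|,\qquad w_0(Z):=e^{4c_0\|Z\|_\infty^{1/2}} .
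\end{equation}
Under (C2), $w_0(Z)$ has finite moments of all orders. So the mean echo exists and can be computed word by word. The estimate also shows that the echo is locally Lipschitz in $q$ for the norm $\|\cdot\|_*$, which defines it for $q=\dv F$.

For two fields $Z_1,Z_2$ satisfying (C1) and (C2), we write
\[
\sigma=(Z_1)_*\P-(Z_2)_*\P,\qquad D^l=M^l_{Z_1}-M^l_{Z_2}.
\]
Thus $\sigma$ is a signed measure of total mass zero on the continuous functions supported in $K$. From now on $Z$ denotes the variable of integration for $\sigma$. The function $D^l$ is continuous, symmetric and supported in $K^l$.

\begin{lemma}\label{lem:causal}
Let $\supp\psi\subset(-\infty,T)$, and let $\bw$ be a word with $l$ letters $Z$, its other letters being fixed. If $l=0$, or if $D^l=0$ on $\{\tau<T\}$, then $\int\beta_\kappa(\bw)\,d\sigma=0$.
\end{lemma}

\begin{proof}
The case $l=0$ is clear. By Lemma \ref{lem:born} we may assume that the other letters are bounded. Split each $Z$ as $\sum_a\varphi_aZ$ with a finite partition of unity on $K$. Take it so fine that, on each product of $l$ supports, either $\tau>\max\supp\psi$ everywhere or $\tau<T$ everywhere.

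In the first case the corresponding term vanishes by \eqref{speed}. In the second case $(\varphi_{a_1}\otimes\dots\otimes\varphi_{a_l})D^l=0$. Replace each $\varphi_aZ$ by a Fej\'er mean of its Fourier series on $[-R,R]^n$, restricted to $B$. The $\sigma$-integral of the term becomes a linear combination of Fourier coefficients of this zero function. The Fej\'er means converge uniformly and are bounded by $\|\varphi_aZ\|_\infty$, so dominated convergence completes the proof.
\end{proof}

\subsection{Scattering along a broken ray}

Let $m\ge1$ and $N=3m$. The \emph{broken ray} with vertices $\by=(y_1,\dots,y_N)$ consists of the half-line arriving at $y_1$ with direction $\theta$, the segments $[y_j,y_{j+1}]$, and the half-line leaving $y_N$ with direction $\theta'$. Let $I_\by Z$ be the integral of $Z$ over it with respect to arc length. This is a continuous function of $\by$.

If consecutive vertices are distinct, put
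\[
\zeta_0=\theta,\qquad\zeta_j=\frac{y_{j+1}-y_j}{|y_{j+1}-y_j|}\ \ (0<j<N),\qquad\zeta_N=\theta',\qquad\xi_j=\zeta_j-\zeta_{j-1}.
\]
We call such a $\by$ \emph{regular} if
\begin{enumerate}
\item[(R1)] all $\xi_j\neq0$, and $\zeta_j\ne\pm\theta'$ for $0<j<N$;
\item[(R2)] $|\zeta_j\pm\xi_l|\ne1$ whenever $0\le j<N$ and $l\notin\{j,j+1\}$, where the pair $(j,l)=(0,N)$ is exempt if $\theta'=-\theta$.
\end{enumerate}
Regular tuples are dense; see the Appendix.

A \emph{probe} consists of $m$, a regular $\by^0\in U^N$, and non-negative functions $\chi_1,\dots,\chi_N\in C_c^\infty(U)$ and $\psi\in C_c^\infty(\R)$ with $\chi_j(y_j^0)>0$ and $\psi(\ell(\by^0))>0$. Fix a probe, let $\zeta_j,\xi_j$ be the vectors of $\by^0$, and set
\[
\Psi(Z)=\int_{\R^n}\int_{(0,\infty)^{N-1}}\psi(\ell(\by))\prod_{j=1}^N\chi_j(y_j)\,(I_\by Z)^m\,dt\,dy_1,\qquad y_{j+1}=y_j+t_j\zeta_j .
\]
For a large integer $k$, we define a set of frequencies and the corresponding \emph{gratings} by
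\begin{gather*}
J=\lfloor k^{1/(4N)}\rfloor,\qquad\mathcal J_k=\{k,\ k+k^{1/2},\ \dots,\ k+(J-1)k^{1/2}\},\\
g_{j,\kappa}(x)=\chi_j(x)\cos(\kappa\,\xi_j\cdot x),\qquad1\le j\le N,\ \kappa\in\mathcal J_k .
\end{gather*}
The grating $g_{j,\kappa}$ turns a wave of frequency $\kappa$ from the direction $\zeta_{j-1}$ to the direction $\zeta_j$.

\begin{lemma}\label{lem:ray}
Let $Z\in C_c^2(B)$ and $\kappa\in\mathcal J_k$. Take a list of $N'\le N$ gratings, with repetitions and different frequencies allowed. Let $\mathcal S$ be the sum of $\beta_\kappa$ over the words obtained by inserting $m$ letters $Z$ into the list. Then, uniformly as $k\to\infty$,
\[
\kappa^{N'+m-1}\mathcal S=c\,\Psi(Z)+O\big(k^{-1/2}\|Z\|_{C^2}^m\big).
\]
Here $c=2^{-N}(i/2)^{N+m-1}/m!$ if the list is $(g_{1,\kappa},\dots,g_{N,\kappa})$, or if $\theta'=-\theta$ and the list is the reverse of this one. For every other list, $c=0$.
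\end{lemma}

\begin{proof}
\emph{Step 1: multipliers.} Use \eqref{contour} with $\lambda=\kappa+z$ and $\operatorname{Im}z=1$. Since $\hat\psi(z)$ decays rapidly, powers of $|z|$ in the error terms are harmless.

Split each cosine into two exponentials. The letters become $a_le^{i\mu_l\cdot x}$, $1\le l\le L=N'+m$, where $a_l$ is $Z$ or some $\chi_j/2$. With the momenta $\rho_l=\kappa\theta+\mu_1+\dots+\mu_l$ we have
\begin{equation}\label{chain}
(2\kappa)^{L-1}b_\lambda=\int e^{i(\rho_L-\kappa\theta')\cdot x}e^{-iz\theta'\cdot x}\,a_LQ_{\rho_{L-1}}a_{L-1}\cdots Q_{\rho_1}\big(a_1e^{iz\theta\cdot x}\big)\,dx,
\end{equation}
where $Q_\rho$ is the Fourier multiplier with symbol $2\kappa/(|\rho+\eta|^2-\lambda^2)$. The denominator has modulus at least $|\lambda|\ge\kappa/(2|z|)$. Hence $Q_\rho$ has norm $O(|z|)$ on every Sobolev space $H^j$.

Both numbers $|\rho+\eta|\pm\lambda$ have modulus at least $1$, and so
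\[
\big||\rho|-\kappa\big|\le\big||\rho+\eta|-\lambda\big|(1+|\eta|+|z|),\qquad\kappa\le\big||\rho+\eta|+\lambda\big|(1+|z|).
\]
Call $\rho$ \emph{off shell} if $||\rho|-\kappa|\ge c_1k^{1/2}$, where $c_1>0$ is a small constant depending on the probe. For such $\rho$ we get $\|Q_\rho\|_{H^1\to L^2}=O(|z|^2k^{-1/2})$.

If $\rho=\kappa\zeta$ with $|\zeta|=1$, the denominator is $2\kappa(\zeta\cdot\eta-z)+|\eta|^2-z^2$. The symbol therefore differs from $(\zeta\cdot\eta-z)^{-1}$ by $O(|z|^3(1+|\eta|^2)k^{-1})$. That is,
\begin{equation}\label{transport}
\|Q_{\kappa\zeta}-Q^\zeta\|_{H^2\to L^2}=O(|z|^3k^{-1}),\qquad Q^\zeta a(x):=i\int_0^\infty e^{izs}a(x-s\zeta)\,ds .
\end{equation}
The operator $Q^\zeta$ has norm at most $1$ on every $H^j$.

It follows that \eqref{chain} belongs to the error term if some $\rho_l$ with $l<L$ is off shell. The same is true if $|\rho_L-\kappa\theta'|\ge c_1k^{1/2}$, by one integration by parts. In particular it is true if $\rho_L$ is off shell.

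\emph{Step 2: momenta.} The letters $Z$ do not change the momentum. A grating of frequency $\kappa'$ changes $\kappa\zeta$, $|\zeta|=1$, into $\rho=\kappa\zeta\pm\kappa'\xi_l$, and
\[
|\rho|^2-\kappa^2=\kappa\kappa'\big(|\zeta\pm\xi_l|^2-1\big)+\kappa'(\kappa'-\kappa)|\xi_l|^2 .
\]
We have $|\kappa'-\kappa|=o(k)$, and $|\kappa'-\kappa|\ge k^{1/2}$ unless $\kappa'=\kappa$. So for $\zeta$ among the vectors $\pm\zeta_j$, the momentum $\rho$ is off shell unless $\kappa'=\kappa$ and $|\zeta\pm\xi_l|=1$. The last equality holds for at most one sign, because $\xi_l\neq0$.

By (R2), the direction must therefore move at each grating to a neighbour in the sequence $\theta=\zeta_0,\zeta_1,\dots,\zeta_N=\theta'$. If $\theta'=-\theta$, it may also move along the second sequence $\theta=-\zeta_N,-\zeta_{N-1},\dots,-\zeta_0=\theta'$. There are at most $N$ moves, and by (R1) no intermediate direction equals $\theta'$. Hence the final momentum matches $\kappa\theta'$ only if one of the two sequences is traversed directly. This leaves exactly the lists in the statement, each with one choice of signs. By reciprocity, the reversed list gives the same sum as the direct one.

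\emph{Step 3: the main term.} For the direct list, replace the multipliers in \eqref{chain} one at a time using \eqref{transport}. The result is $i^{L-1}$ times the integral of $e^{iz\ell(\bx)}\prod_la_l(x_l)$ over the chains $x_{l+1}=x_l+s_l\rho_l/\kappa$ with $s_l>0$.

The points that carry the functions $\chi_j/2$ form a tuple $\by$ with $y_{j+1}=y_j+t_j\zeta_j$. The other $m$ points lie in order on its broken ray, so $\ell(\bx)=\ell(\by)$. Passing to the variables $y_1$, $t_j$ and the arc length positions of those $m$ points has Jacobian $1$. Summing over the places of the letters $Z$ in the word, we integrate over all ordered $m$-tuples on the broken ray, which gives $(I_\by Z)^m/m!$. Finally, $(2\pi)^{-1}\int_{\operatorname{Im}z=1}e^{iz\ell}\hat\psi(z)\,dz=\psi(\ell)$.
\end{proof}

Let $c_*\neq0$ be the non-zero value of $c$ above, doubled if $\theta'=-\theta$.

\subsection{Unique recovery along broken rays}

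All the positive results rest on the next proposition.

\begin{proposition}\label{prop}
For almost every $q$ the following holds. Let $Z_1,Z_2$ satisfy \textup{(C1)--(C3)}, and let $m\ge1$ and $T\le\infty$. Suppose that $\E\alpha_{q+Z_1}-\E\alpha_{q+Z_2}$ is smooth on $(-\infty,T)$, and that $D^l=0$ on $\{\tau<T\}$ for $1\le l<m$. Then
\begin{equation}\label{phi}
\Phi(\by):=\int(I_\by Z)^m\,d\sigma=0\qquad\text{for all }\by\in U^{3m}\text{ with }\ell(\by)<T .
\end{equation}
The same holds, with \textup{(C3$'$)} in place of \textup{(C3)}, for $q=\dv F$ with $F$ in a dense $G_\delta$ subset of $\mathcal X$.
\end{proposition}

We first reduce to countably many cases. Fix a countable family of probes that contains, for each $m$, a dense set of tuples $\by^0$, each with cutoffs of arbitrarily small support. Given a probe, a weight $w\ge w_0$ and $\Lambda\in\mathbb N$, let $\Sigma$ be the class of all differences $\sigma$ of probability laws such that
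\begin{enumerate}
\item[(S1)] $\int w\,d|\sigma|\le\Lambda$;
\item[(S2)] $\int\beta_\kappa(\bw)\,d\sigma=0$ for all $\kappa\geq1$ and all words with fewer than $m$ letters $Z$;
\item[(S3)] $|\int\Psi\,d\sigma|\ge1/\Lambda$.
\end{enumerate}
The class $\Sigma$ does not depend on $q$. Put
\[
A_\sigma(q,\kappa)=\int\langle\alpha_{q+Z},\psi e^{i\kappa s}\rangle\,d\sigma .
\]

Suppose that the hypotheses of the proposition hold for some $q$, but \eqref{phi} fails. Since $\Phi$ is continuous, the family contains a probe with $\supp\psi\subset(-\infty,T)$ such that $\Phi$ has a strict constant sign on $\prod_j\supp\chi_j$. Then $\int\Psi\,d\sigma\ne0$, and (S2) holds by Lemma \ref{lem:causal}. So for every $|\sigma|$-integrable weight $w\geq w_0$ and all large $\Lambda$,
\begin{equation}\label{bad}
\sigma\in\Sigma\qquad\text{and}\qquad A_\sigma(q,\kappa)=O(\kappa^{-p})\ \text{ as }\kappa\to\infty,\text{ for every }p .
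\end{equation}
It remains to show that \eqref{bad} is possible only for exceptional $q$.

For smooth fluctuations, fix a probe and $r,\Lambda\in\mathbb N$, and choose
\[
P=N(r+2)+m,\qquad S=n+8Nn(P+1)^2,\qquad w(Z)=(1+\|Z\|_{C^S})^{P+1}w_0(Z).
\]
This weight is integrable under (C2) and (C3). Let $X=(X_{j,\kappa})$ be independent random variables, uniform on $\{0,1\}$, and put
\[
h_X=k^{-r-1}\sum_{j=1}^N\sum_{\kappa\in\mathcal J_k}X_{j,\kappa}\,g_{j,\kappa}\in C_c^\infty(U).
\]
Note that $\|h_X\|_{C^r}\le CJ/k\to0$.

\begin{lemma}\label{lem:ball}
For all large $k$, all $\sigma\in\Sigma$ and all $q$ with $\|q\|_\infty\le\Lambda+1$,
\[
\P_X\Big(\max_{\kappa\in\mathcal J_k}|A_\sigma(q+h_X,\kappa)|\le2k^{-P}\Big)\le\exp(-4^{-N}J).
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of arrays $X$ described in the event. Divide $X$ into the $N$ independent blocks $X_j=(X_{j,\kappa})_\kappa$. Take two independent copies $X^0,X^1$ of $X$, and for $\be\in\{0,1\}^N$ let $X^\be=(X_1^{e_1},\dots,X_N^{e_N})$. Applying the Cauchy--Schwarz inequality once for each block gives the decoupling inequality
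\begin{equation}\label{dec}
\P(X\in\mathcal G)^{2^N}\le\P\big(X^\be\in\mathcal G\text{ for all }\be\big).
\end{equation}

We have $q+h_{X^\be}=q'+\sum_je_jd_j$, where
\[
q'=q+h_{X^0},\qquad d_j=k^{-r-1}\sum_{\kappa'\in\mathcal J_k}(X^1_{j,\kappa'}-X^0_{j,\kappa'})\,g_{j,\kappa'} .
\]
Expand the alternating sum
\[
\Delta(\kappa)=\sum_\be(-1)^{N-|\be|}A_\sigma(q+h_{X^\be},\kappa)
\]
into words in the ordinary letters $q',Z,d_1,\dots,d_N$. Exactly the words that contain every $d_j$ survive. By (S2), we may discard those with fewer than $m$ letters $Z$.

By \eqref{sum} and (S1), the remaining words of length greater than $N+m$ contribute $O(k^{-N-m}(k^{-r-1}J)^N)$. Those of length $N+m$ contain each $d_j$ once, $Z$ exactly $m$ times, and no $q'$. Expanding the $d_j$ in them produces at most $N!\,J^N$ lists of gratings, to which Lemma \ref{lem:ray} applies. Since $J^N\le k^{1/4}$, we obtain
\[
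\Delta(\kappa)=k^{-N(r+1)}\kappa^{1-N-m}\bigg(c_*\prod_{j=1}^N(X^1_{j,\kappa}-X^0_{j,\kappa})\int\Psi\,d\sigma+O(k^{-1/4})\bigg),
\]
uniformly in $\sigma$, $q$, $X^0$, $X^1$ and $\kappa\in\mathcal J_k$.

If the product is non-zero for some $\kappa$, then (S3) gives $|\Delta(\kappa)|\ge c_2k^{1-P}$ with $c_2>0$. If all $X^\be$ lie in $\mathcal G$, then $|\Delta(\kappa)|\le2^{N+1}k^{-P}$. For large $k$, the event on the right of \eqref{dec} therefore forces all $J$ products to vanish. They are independent, so this has probability $(1-2^{-N})^J\le\exp(-2^{-N}J)$.
\end{proof}

\begin{lemma}\label{lem:net}
For all large $k$ there is a finite set $\Sigma_k\subset\Sigma$, with $\#\Sigma_k\le\exp(Ck^{1/(8N)}\log k)$, that has the following property. For each $\sigma\in\Sigma$ there is $\sigma'\in\Sigma_k$ such that
\[
|A_\sigma(q,\kappa)-A_{\sigma'}(q,\kappa)|\le k^{-P}\qquad\text{whenever }\|q\|_\infty\le\Lambda\text{ and }\kappa\in\mathcal J_k .
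\]
\end{lemma}

\begin{proof}
Expand $A_\sigma(q,\kappa)$ into words in $q$ and $Z$. By \eqref{sum}, those of length at least $P+2$ contribute $O(k^{-P-1})$. For each shorter word, $|\beta_\kappa(\bw)|\le C\prod_j\|f_j\|_\infty$ by Lemma \ref{lem:born}.

Let $Z_\eta$, $\eta\in\mathbb Z^n$, be the Fourier coefficients of $Z$ on $[-R,R]^n$. In the short words, replace $Z$ by its Fourier sum over $|\eta|\le H=k^{1/(8Nn(P+1))}$, restricted to $B$. This changes $Z$ by at most $CH^{n-S}\|Z\|_{C^S}=Ck^{-P-1}\|Z\|_{C^S}$ in the supremum norm. By (S1), up to an error $O(k^{-P-1})$, the quantity $A_\sigma(q,\kappa)$ is thus a linear combination of the numbers
\[
\int Z_{\eta_1}\cdots Z_{\eta_l}\,d\sigma,\qquad l\le P+1,\quad|\eta_j|\le H .
\]
The coefficients are uniformly bounded and do not depend on $\sigma$. There are $d\le CH^{n(P+1)}=Ck^{1/(8N)}$ of these numbers, and they are bounded uniformly on $\Sigma$.

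Divide their range in $\mathbb C^d$ into at most $(Ck^{P+2})^{2d}$ cubes of side $k^{-P-2}$. Choose one $\sigma'\in\Sigma$ for each cube that is attained. For two measures in the same cube, the values of $A$ differ by $O(dk^{-P-2}+k^{-P-1})$, which is at most $k^{-P}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for smooth fluctuations]
Let $E_k$ be the set of $q$ with $\|q\|_\infty\le\Lambda$ such that $\max_{\kappa\in\mathcal J_k}|A_{\sigma'}(q,\kappa)|\le2k^{-P}$ for some $\sigma'\in\Sigma_k$. This set is closed in $L^\infty(B)$. If $\|q\|_\infty>\Lambda+1$ and $k$ is large, then $q+h_X\notin E_k$. So the two lemmas give
\[
\sup_{q\in L^\infty(B)}\P_X(q+h_X\in E_k)\le\exp\big(Ck^{1/(8N)}\log k-4^{-N}J\big)\to0 .
\]

Let $E=\bigcap_{k\ge k_0}E_k$ with $k_0$ large. Let $q$ be a random background that satisfies \eqref{tv} with our $r$ and is independent of $X$. As $k\to\infty$,
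\[
\P(q\in E)\le\P(q+h_X\in E)+o(1)\le\P(q+h_X\in E_k)+o(1)\to0 .
\]
Let $\mathcal E_r$ be the union of the countably many sets $E$ obtained by varying the probe, $\Lambda$ and $k_0$. Then the Borel set $\bigcap_r\mathcal E_r$ has probability zero for every background satisfying \eqref{tv}.

Finally, suppose that the proposition fails for some $q$. For each $r$, \eqref{bad} holds with some $\Lambda\ge\|q\|_\infty$. By Lemma \ref{lem:net}, $q\in E_k$ for all large $k$. Hence $q\in\bigcap_r\mathcal E_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for H\"older fluctuations]
Fix a probe, $\Lambda\in\mathbb N$ and a rational $\nu\in(0,1)$, and take $w(Z)=(1+\|Z\|_{C^\nu})^mw_0(Z)$. For $k_0\in\mathbb N$, let
\[
\mathcal O=\Big\{F\in\mathcal X:\ \inf_{\sigma\in\Sigma}|A_\sigma(\dv F,k)|>k^{-m}\text{ for some integer }k\ge k_0\Big\}.
\]
By \eqref{sum}, for fixed $k$ the functions $F\mapsto A_\sigma(\dv F,k)$ are locally Lipschitz, uniformly in $\sigma\in\Sigma$. So $\mathcal O$ is open. If $F$ belongs to all of these countably many sets, then \eqref{bad} is impossible for $q=\dv F$. By Baire's theorem it suffices to prove that each $\mathcal O$ is dense.

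Given $F_0\in C_c^\infty(U;\R^n)$ and a small $\epsilon>0$, put
\[
F=F_0+\epsilon\sum_{j=1}^N|\xi_j|^{-2}\xi_j\,\chi_j\sin(k\,\xi_j\cdot x).
\]
Then $\|F-F_0\|_\infty\le C\epsilon$, and $\dv F=q_1+g$ with
\[
g=\epsilon k\sum_{j=1}^Ng_{j,k},\qquad\|g\|_*\le C\epsilon,\qquad\|q_1\|_\infty\le\|\dv F_0\|_\infty+C\epsilon .
\]
Expand $A_\sigma(\dv F,k)$ in the ordinary letters $q_1,Z$ and the singular letter $g$. Words with fewer than $m$ letters $Z$ contribute nothing. By \eqref{sum}, words with more than $m$ ordinary letters contribute $O(k^{-m})$. The remaining words consist of $m$ letters $Z$ and $N'\geq0$ letters $g$.

By Lemma \ref{lem:born} with $\gamma=1$, those with $N'>N$ contribute at most
\[
Ck^{1-m}\sum_{N'>N}\binom{N'+m}{m}(C\epsilon)^{N'}\le C\epsilon^{N+1}k^{1-m}.
\]
In those with $N'\le N$, replace $Z$ by its mollification $Z^\flat$ at the scale $k^{-1/(8m)}$. Then
\[
\|Z-Z^\flat\|_\infty\le Ck^{-\nu/(8m)}\|Z\|_{C^\nu},\qquad\|Z^\flat\|_{C^2}^m\le Ck^{1/4}\|Z\|_\infty^m .
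\]
The replacement changes the contribution by $o(k^{1-m})$, by Lemma \ref{lem:born}, and it changes $\int\Psi\,d\sigma$ by $o(1)$. Lemma \ref{lem:ray} now gives, uniformly in $\sigma\in\Sigma$,
\[
k^{m-1}A_\sigma(\dv F,k)=c_*\epsilon^N\int\Psi\,d\sigma+O(\epsilon^{N+1})+o(1)\qquad\text{as }k\to\infty .
\]
Choose $\epsilon$ small and then $k$ large. By (S3), $F\in\mathcal O$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mom}--\ref{thm:rough} and Corollary \ref{cor}}

Let $q$ be a background for which Proposition \ref{prop} holds. The arguments for the theorems use only (C1), (C2) and the proposition, so they prove Theorem \ref{thm:rough} as well.

Let $a_j,a_j'\in U$, $1\le j\le m$, and ${\bf a}=(a_1,\dots,a_m)$. For $\be\in\{0,1\}^m$, let $\by^\be\in U^{3m}$ be the concatenation of the triples $(a_j,a_j',a_j)$ if $e_j=1$ and $(a_j,a_j,a_j)$ if $e_j=0$. Then
\[
I_{\by^\be}Z=I_{\bf a}Z+2\sum_je_j\int_{[a_j,a_j']}Z,\qquad\ell(\by^\be)\le\ell({\bf a})+2\sum_j|a_j-a_j'| .
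\]
The alternating sum of $(I_{\by^\be}Z)^m$ over $\be$ is $2^mm!\prod_j\int_{[a_j,a_j']}Z$. So \eqref{phi} implies
\begin{equation}\label{seg}
\int_{[a_1,a_1']\times\dots\times[a_m,a_m']}D^m=0\qquad\text{whenever }\ell({\bf a})+2\sum_j|a_j-a_j'|<T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Lemma \ref{lem:causal} shows that (iii) implies (i), and (i) implies (ii) trivially. Assume (ii), and assume by induction that $D^l=0$ on $\{\tau<T\}$ for $l<m$. Then \eqref{seg} holds. Let $\bx\in K^m\subset U^m$ satisfy $\tau(\bx)<T$. By symmetry we may order the points so that $\ell(\bx)<T$. Take $a_j=x_j$ in \eqref{seg}, divide by $\prod_j|a_j-a_j'|$, and let $a_j'\to a_j$. This gives $D^m(\bx)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Take $T=\infty$, and assume by induction that $D^l=0$ for $l<m$. By \eqref{seg}, $D^m$ integrates to zero over every product of $m$ lines whose directions $v_1,\dots,v_m$ lie in a certain open set. Its Fourier transform therefore vanishes on $v_1^\perp\times\dots\times v_m^\perp$. As $n\geq2$, the union of these subspaces has an interior point. The Fourier transform is real analytic, so $D^m=0$.

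Thus all moments agree. For $\varphi\in C_c^\infty(\R^n)$, the random variables $\langle Z_1,\varphi\rangle$ and $\langle Z_2,\varphi\rangle$ have the same moments and, by (C2), a finite exponential moment. Hence they have the same law. So $Z_1$ and $Z_2$ have the same characteristic functional, and the same law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $\xi\ne0$ and a large $k$, choose directions with $k(\theta_k-\theta_k')=\xi$, and take $\psi=1$ on $[-2R,2R]$. By \eqref{sum} with $p=2$,
\[
\langle\alpha_V(\cdot\,;\theta_k,\theta_k'),\psi e^{iks}\rangle=\int e^{i\xi\cdot x}V(x)\,dx+O(k^{-1}w_0(V)),
\]
and likewise for $V'$. So the mean echoes determine the mean of the potential, and the correlations determine its second moment.

We claim that $W=V'-q$ satisfies (C1)--(C3). Theorem \ref{thm:law} then finishes the proof. In case (a), $q'-q=\E Z-\E Z'$ is smooth and supported in $K$, and the claim follows.

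In case (b), $W$ and $Z$ have the same second moment. Hence $W$ vanishes outside $K$ almost surely, and $\E\|W\|_{H^j}^2=\E\|Z\|_{H^j}^2<\infty$ for all $j$. Condition (C2) holds by assumption. Condition (C3) follows from the interpolation inequality $\|W\|_{H^j}^p\le\|W\|_{H^{jp}}\|W\|_{L^2}^{p-1}$, the Cauchy--Schwarz inequality and Sobolev embedding.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}

Let $B_0\subset K$ be a ball centred at the origin.

(a) Write $q=q_{\rm rad}+q_1$, with $q_1$ smooth and supported in $K$. Choose $V_0\in C_c^\infty(B_0)$ that is invariant under no orthogonal map other than the identity. For example, take $n$ small bumps of different heights centred on the positive coordinate axes. Let $O_1$ and $O_2$ be uniformly distributed on $SO(n)$ and on $O(n)\setminus SO(n)$, respectively. The fields $Z_j=V_0\circ O_j-q_1$ have mutually singular laws.

For any $\theta,\theta'$ there is a reflection $O$ with $O\theta=-\theta'$ and $O\theta'=-\theta$. It is the reflection in $(\theta+\theta')^\perp$ if $\theta'\ne-\theta$, and any reflection fixing $\theta$ otherwise. By a change of variables and reciprocity,
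\[
\alpha_{V\circ O}(s;\theta,\theta')=\alpha_V(s;-\theta',-\theta)=\alpha_V(s;\theta,\theta').
\]
Since $(q+Z_1)\circ O$ has the same law as $q+Z_2$, the mean echoes agree.

(b) We may assume $T>0$. For large $m$, choose non-zero $f_1,\dots,f_m\in C_c^\infty(B_0)$ whose supports are at mutual distances at least $d=cm^{-1/n}$. Let $Z_1$ and $Z_2$ be the sum $\sum_l\varepsilon_lf_l$, where the signs $\varepsilon\in\{\pm1\}^m$ are uniformly distributed subject to $\prod_l\varepsilon_l=1$ and to $\prod_l\varepsilon_l=-1$, respectively. The two laws differ, but any $m-1$ of the signs have the same joint law in both cases.

By \eqref{speed}, a word that contributes to an echo on $(-\infty,T)$ contains at most $1+(T+2R)/d$ different letters $f_l$. Each term in a product of at most $j$ echoes thus depends on $O(m^{1/n})$ signs. This is fewer than $m$ for large $m$, because $n\ge2$. So the expectations of these products agree. \qed

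\section{Appendix: Density of Regular Broken Rays}

\begin{lemma}
For $N\ge3$, the regular tuples are dense in $(\R^n)^N$.
\end{lemma}

\begin{proof}
On the dense set where consecutive vertices are distinct, the map $\by\mapsto(\zeta_1,\dots,\zeta_{N-1})$ is open. Its target $(\mathbb S^{n-1})^{N-1}$ is connected. Each condition in (R1) and (R2) says that a real analytic function on the target is non-zero, so it suffices to satisfy each condition at one point. This is clear for (R1). For (R2), note that $|\zeta_j\pm\xi_l|^2=1+|\xi_l|^2$ when $\zeta_j\perp\xi_l$.

If $j\ge1$, then $\xi_l$ does not involve $\zeta_j$, and we choose $\xi_l\ne0$ and $\zeta_j\perp\xi_l$. If $j=0$ and $2\le l<N$, we choose $\zeta_l=-\zeta_{l-1}\perp\theta$. If $(j,l)=(0,N)$, the pair is exempt unless $\theta'\ne\pm\theta$. In that case $|\theta\pm\xi_N|=|(\theta\pm\theta')\mp\zeta_{N-1}|$ is a non-constant function of $\zeta_{N-1}$.
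\end{proof}

\end{document}
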